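\documentclass[11pt]{amsart}
\usepackage[top=4.2cm, bottom=4cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\RCD}{{\sf RCD}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\smallskip{\color{blue}Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Extension domains with finite perimeter]{Sobolev extension domains with finite perimeter\\ in metric measure spaces}
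\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a doubling geodesic space with a $(1,1)$-Poincar\'e inequality has domains that can take the place of Lipschitz domains. We prove that it does under a weak non-branching condition, which holds in all $\RCD(K,N)$ spaces and all Carnot groups. Every bounded domain is then approximated by uniform domains with Ahlfors regular boundary of codimension one, and De Giorgi's approximation theorem for sets of finite perimeter holds with such domains. Without the condition the answer is negative: we construct a space in which, for every $1<p<\infty$, every bounded $W^{1,p}$-extension set of positive measure has infinite perimeter. For $BV$-extension no condition is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the existence of good domains in a metric measure space $(\X,\sfd,\mm)$. A bounded Lipschitz domain of $\R^n$ is regular in two ways. Sobolev and $BV$-functions extend from it to the whole space, and its boundary carries a finite Ahlfors regular surface measure. Such domains are also abundant. They exhaust every domain, and by a theorem of De Giorgi their finite unions approximate every bounded set of finite perimeter, in measure and in perimeter \cite[Theorem 3.42]{AFP}. We study the following question: does a PI-space, that is, a doubling space with a $(1,1)$-Poincar\'e inequality, contain domains that are regular in both ways?

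Much is known about such domains once they are given. Caputo, Koivu and Rajala \cite{CKR} determined the relations between the extension properties for $W^{1,1}$, for $BV$ and for sets of finite perimeter in arbitrary metric measure spaces. In PI-spaces, bounded uniform domains are extension domains for $W^{1,p}$ and for $BV$ \cite{BS,L15}. If in addition the boundary is Ahlfors regular of codimension one, then Gagliardo's trace theorems hold \cite{LS,Maly,MSS}. This regularity is also a standing assumption in work on the Neumann problem \cite{MS}. The natural substitutes for Lipschitz domains are therefore the \emph{chord-arc domains}: bounded uniform domains with exterior corkscrews whose perimeter satisfies
\[
P(\Omega,B(z,r))\approx \frac{\mm(B(z,r))}{r}\qquad\text{for }z\in\partial\Omega\text{ and }0<r\le\diam\Omega.
\]
See Section \ref{sec:domains} for the precise definitions.

The general existence results that we know of treat the two kinds of regularity separately.

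\begin{theorem}[Rajala \cite{R21}]\label{thm:R}
In a doubling quasiconvex metric space every bounded domain is approximated from inside and from outside by uniform domains.
\end{theorem}

\begin{theorem}[Koivu, Lu\v{c}i\'c and Rajala \cite{KLR}]\label{thm:KLR}
In any metric measure space every bounded open set is approximated in measure by closed subsets $F$ for which extension by zero is bounded from $BV(F)$ to $BV(\X)$.
\end{theorem}

The domains of Theorem \ref{thm:R} are built like snowflakes, and the proof gives no bound for their perimeter. The sets of Theorem \ref{thm:KLR} come from perimeter minimization. In PI-spaces minimization leads to Ahlfors regular boundaries \cite{KKLS}, see also \cite{APP} for isoperimetric sets in $\RCD$ spaces. However, the open representative of a minimizer need not even be a $BV$-extension domain \cite{KLR}. The approximation theorems for sets of finite perimeter in \cite{ADG,L18} do not address extension properties. Among special spaces, $C^{1,1}$ domains are uniform in Carnot groups of step two, but smoothness is no longer enough in step three \cite{MM}.

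We show that the only possible obstruction is a strong form of branching of geodesics.

\begin{definition}
Let $0<\varepsilon<1$. An \emph{$\varepsilon$-tripod of size $r>0$} consists of points $y,w_1,w_2,w_3$ with
\[
\sfd(y,w_i)\le r\quad\text{for all }i\qquad\text{and}\qquad \sfd(w_i,w_l)\ge(2-\varepsilon)r\quad\text{for }i\ne l.
\]
\end{definition}

Our PI-spaces are geodesic by convention, and their constants only need to be uniform for bounded radii, see Definition \ref{def:PI}.

\begin{theorem}\label{thm:main}
Let $\X$ be a PI-space which, for some $\varepsilon\in(0,1)$, contains no $\varepsilon$-tripod of size at most one.
\begin{enumerate}
\item For all $x\in\X$ and $0<r\le1$ there is a chord-arc domain $\Omega$ with $B(x,r)\subset\Omega\subset B(x,2r)$. Its constants depend only on $\varepsilon$ and on the data of $\X$.
\item For every nonempty bounded connected set $A$ and every $\varrho>0$ there is a chord-arc domain $\Omega$ with $A\subset\Omega\subset B(A,\varrho)$.
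\item For every bounded set $E$ of finite perimeter there are sets $\Omega_n$, each a finite union of chord-arc domains with disjoint closures, such that
\[
\mm(\Omega_n\Delta E)\to0\qquad\text{and}\qquad P(\Omega_n)\to P(E).
\]
\end{enumerate}
\end{theorem}

Applying (2) to compact connected subsets shows that every domain is exhausted by chord-arc domains. The hypothesis on tripods involves only the distance, and it can be checked by blow-up.

\begin{corollary}\label{cor:RCD}
The conclusions of Theorem \ref{thm:main} hold in every $\RCD(K,N)$ space with $N<\infty$, and there the constants in \textup{(1)} depend only on $K$ and $N$. They also hold in every sub-Riemannian Carnot group.
\end{corollary}

No non-collapsing assumption is made. In particular, (1) holds with uniform constants on all complete Riemannian manifolds with a given dimension and a given lower Ricci bound.

The hypothesis on tripods cannot be dropped. Without it, extension and finite perimeter may exclude each other completely.

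\begin{theorem}\label{thm:counter}
There is an unbounded PI-space, with constants that are uniform over all radii, in which the following holds for every $1<p<\infty$: every bounded $W^{1,p}$-extension set of positive measure has infinite perimeter. In particular, every bounded uniform domain in this space has infinite perimeter.
\end{theorem}

The theorem covers arbitrary Borel sets, and the extension property is only tested on Lipschitz functions. At the endpoint $p=1$ there is no such obstruction for $BV$-functions. In PI-spaces we obtain the following version of Theorem \ref{thm:KLR} for open sets.

\begin{theorem}\label{thm:BV}
In every PI-space, claims \textup{(2)} and \textup{(3)} of Theorem \ref{thm:main} hold if $\Omega$ and $\Omega_n$ are instead required to be open sets with regular boundary from which extension by zero is bounded in $BV$. The set $\Omega$ in \textup{(2)} is still connected.
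\end{theorem}

We do not know whether the sets in Theorem \ref{thm:BV} can always be taken to be strong $BV$-extension sets, which by \cite{CKR} is the same as $W^{1,1}$-extension sets.

Let us describe the proofs. From \cite{R21} we take the idea of adding generations of smaller and smaller pieces, with radii chosen so that two pieces of one generation either overlap or stay apart. Adding pieces along the whole boundary may multiply the perimeter at each generation. We therefore add them only where a stopping condition is met, in the spirit of the corona constructions of David and Semmes \cite{DS}. Two observations make this work. First, nothing needs to be added where an exterior ball almost touches the boundary: two disjoint interior balls almost touching at the same place would complete a tripod. Second, a distance function can be flattened so that its sublevel sets have such exterior balls outside a family of locations and scales which satisfies a packing condition, see Proposition \ref{prop:flat}. The flattening uses no curvature assumption. The space of Theorem \ref{thm:counter} is a two-dimensional variant of Laakso's construction \cite{Laakso}, related to the inverse limits of Cheeger and Kleiner \cite{CK}. Its sheets are glued along sets that narrowly miss every rectifiable boundary.

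\section{Preliminaries and notations}

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, $B(A,r)$ for the open $r$-neighbourhood of a set $A$, and $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$ for the slope. A set is \emph{$r$-separated} if distinct points of it are at distance at least $r$. For $x\in\X$, $F\subset \X$ and $r>0$ we put
\[
h(x,r):=\frac{\mm(B(x,r))}{r},\qquad \M_r(F):=\frac{\mm(B(F,r))}{r}.
\]

\subsection{Sets of finite perimeter in PI-spaces}

\begin{definition}\label{def:PI}
A \emph{PI-space} is a complete geodesic space $(\X,\sfd)$ with a Borel measure $\mm$, positive and finite on balls, with the following property. There are $\lambda\ge1$ and, for every $R>0$, a constant $C_R$ such that
\[
\mm(B(x,2r))\le C_R\,\mm(B(x,r)),\qquad \int_{B(x,r)}|u-u_{B(x,r)}|\,\d\mm\le C_R\,r\int_{B(x,\lambda r)}\lip u\,\d\mm
\]
for all $x\in\X$, $0<r\le R$ and locally Lipschitz $u$. Here $u_B$ is the mean of $u$ over $B$. The \emph{data} of $\X$ are $\lambda$ and $C_{100}$.
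\end{definition}

PI-spaces are proper. For an open set $O$, the total variation $|Du|(O)$ is the infimum of $\liminf_n\int_O\lip u_n\,\d\mm$ over locally Lipschitz $u_n\to u$ in $L^1_{\rm loc}(O)$. If $u\in L^1(O)$, one may require convergence in $L^1(O)$. The norm of $BV(O)$ is $\|u\|_{L^1(O)}+|Du|(O)$. We write $P(E,\cdot)=|D\chi_E|$ and $P(E)=P(E,\X)$. From \cite{Mir} we use that $|Du|$ extends to a Borel measure, its lower semicontinuity on open sets, the coarea formula, and the subadditivity of the perimeter under unions; see also \cite[Section 2]{CKR}. The measure $P(E,\cdot)$ is concentrated on $\partial E$. If $E$ is bounded, then by truncating and cutting off we may compute $P(E)$ with Lipschitz functions that have values in $[0,1]$ and supports in a fixed bounded set.

The Poincar\'e inequality gives, for $B=B(x,r)$ with $r\le R$,
\begin{equation}\label{eq:iso}
\min\{\mm(B\cap E),\mm(B\setminus E)\}\le C_R\, r\,P(E,B(x,\lambda r)).
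\end{equation}
By doubling, if $F$ is $r$-separated and $r\le1$, then
\begin{equation}\label{eq:sep}
\sum_{x\in F}h(x,r)\le C\M_r(F).
\end{equation}
Finally, let $v$ be $1$-Lipschitz and $\sigma\ge0$. The $r$-neighbourhood of $F\cap\{|v-t|\le\sigma\}$ lies in $B(F,r)\cap\{|v-t|<\sigma+r\}$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:average}
\int_\R\M_r\big(F\cap\{|v-t|\le\sigma\}\big)\,\d t\le2(\sigma+r)\M_r(F).
\end{equation}
Integrals over levels $t$ may always be read as upper integrals.

\subsection{Regularity and extension properties}\label{sec:domains}

The \emph{depth} of a point $z$ in an open set $\Omega$ is $\dist(z,\X\setminus\Omega)$. An \emph{$M$-carrot in $\Omega$} of \emph{duration} $T$ is a $1$-Lipschitz curve $\gamma\colon[0,T]\to\X$ such that $\gamma(\tau)$ has depth at least $\tau/M$ for every $\tau$. It may start on $\partial\Omega$.

\begin{definition}
Let $\Omega$ be nonempty, bounded and open.
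\begin{itemize}
\item[i)] $\Omega$ is a \emph{uniform domain} if there is $C$ such that any $z,z'\in\Omega$ are joined by a $1$-Lipschitz curve $\gamma\colon[0,T]\to\Omega$ with $T\le C\sfd(z,z')$ for which $\gamma(\tau)$ has depth at least $\min\{\tau,T-\tau\}/C$.
\item[ii)] $\Omega$ has \emph{regular boundary} if there is $C$ such that, for all $z\in\partial\Omega$ and $0<r\le\diam\Omega$, both $B(z,r)\cap\Omega$ and $B(z,r)\setminus\Omega$ contain a ball of radius $r/C$, and
\[
C^{-1}h(z,r)\le P(\Omega,B(z,r))\le Ch(z,r).
\]
\item[iii)] $\Omega$ is a \emph{chord-arc domain} if it is a uniform domain with regular boundary.
\end{itemize}
\end{definition}

For $1<p<\infty$ and $u\in L^p(\mm)$, let $\|Du\|_p^p$ be the infimum of $\liminf_n\int(\lip u_n)^p\,\d\mm$ over Lipschitz $u_n\to u$ in $L^p(\mm)$. The space $W^{1,p}(\X)$ consists of those $u$ for which this is finite. It agrees with the Newtonian space and with the space defined by test plans \cite{AGS}.

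\begin{definition}\label{def:ext}
A Borel set $E$ is a \emph{$W^{1,p}$-extension set} if there is $C_E$ such that every Lipschitz function $u$ with bounded support agrees $\mm$-a.e.\ on $E$ with some $\tilde u\in W^{1,p}(\X)$ satisfying
\[
\|D\tilde u\|_p^p\le C_E\int_E|u|^p+(\lip u)^p\,\d\mm.
\]
\end{definition}

The usual extension properties of open or closed sets imply this one. We use the definition only in Theorem \ref{thm:counter}, which it makes stronger.

\section{Flattening of distance functions}\label{sec:flat}

In this section and the next, $\X$ is a PI-space. We fix $0<\delta\le1/100$ and $0<s_0\le1$, and put $s_j:=\delta^js_0$. Unless stated otherwise, $C$ depends only on $\delta$ and on the data.

\begin{definition}
Let $U$ be open. A point $y\in\partial U$ is \emph{$j$-exposed} if there is $w\in\bar B(y,s_j)$ with $B(w,(1-4\delta)s_j)\cap U=\emptyset$. We denote by $\partial_jU$ the set of points of $\partial U$ that are not $j$-exposed.
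\end{definition}

\begin{proposition}[Flattening]\label{prop:flat}
Let $A$ be nonempty and bounded, and let $j_0\ge0$. There are a $1$-Lipschitz function $v$ with
\[
\dist(\cdot,A)-2\delta s_{j_0}\le v\le\dist(\cdot,A)
\]
and sets $Z_j\subset\X$, $j\ge j_0$, such that the following hold for $U_t:=\{v<t\}$, $t\ge s_{j_0}$.
\begin{itemize}
\item[i)] From every $z\in\overline{U_t}$ there is a $5$-carrot in $U_t$ of duration at most $t+2\delta s_{j_0}$ that ends in $\overline A$. For every $j\ge j_0$ there is also one of duration at most $(1+2\delta)s_j$ that ends at a point of depth at least $s_j$.
\item[ii)] $\partial_jU_t\subset Z_j\cap\{v=t\}$ for all $j\ge j_0$.
\item[iii)] For every bounded set $F$,
\[
\sum_{j\ge j_0}\mm\big(B(Z_j\cap F,s_j)\big)\le C\,\mm(B(F,3s_{j_0})).
\]
\end{itemize}
\end{proposition}

The idea is the following. If a $1$-Lipschitz function does not grow at nearly full speed in a ball, then there is room to make it constant on a smaller ball without changing it outside the larger one. We do this at all scales. Every failure of growth then has a plateau of comparable size nearby, and the plateaus are essentially disjoint.

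\begin{proof}
\step{1} We construct $v$. Put $v_{j_0}:=\dist(\cdot,A)$, and suppose that the $1$-Lipschitz function $v_j$ has been defined. Call $y$ \emph{deficient at step $j$} if
\[
v_j\le v_j(y)+s_j-2s_{j+1}\quad\text{on }\bar B(y,s_j).
\]
Let $Y_j$ be a maximal $2s_j$-separated set of such points. For $y\in Y_j$ let $x_y$ be a minimum point of $v_j$ in $\bar B(y,s_{j+1}/2)$, and define the $1$-Lipschitz functions
\[
\kappa_y:=v_j(x_y)+\big(\sfd(\cdot,x_y)-s_{j+1}\big)^+,\qquad v_{j+1}:=\min\Big\{v_j,\inf_{y\in Y_j}\kappa_y\Big\}.
\]
We have $\kappa_y\ge v_j(y)+\sfd(\cdot,y)-2s_{j+1}$. If $\sfd(z,y)\ge s_j$, we use the deficiency of $y$ at the point at distance $s_j$ from $y$ on a geodesic to $z$. This gives
\[
v_j(z)\le v_j(y)+\sfd(z,y)-2s_{j+1}\le\kappa_y(z).
\]
Thus $\kappa_y$ has no effect outside $B(y,s_j)$. It follows that $v_{j+1}$ is the constant $v_j(x_y)$ on $\bar B(y,s_{j+1}/2)$.

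Given $z\in\X$ and $y\in Y_j$, let $z'$ be the point at distance $\min\{s_{j+1},\sfd(z,x_y)\}$ from $z$ on a geodesic to $x_y$. Then $\kappa_y(z)=v_j(x_y)+\sfd(z',x_y)$, and so
\begin{equation}\label{eq:back}
\sfd(z,z')\le s_{j+1},\qquad v_j(z')\le\kappa_y(z),\qquad \kappa_y\le\kappa_y(z)\ \text{ on }B(z',s_{j+1}).
\end{equation}
In particular $\inf_{\bar B(z,s_{j+1})}v_j\le v_{j+1}(z)\le v_j(z)$. Therefore $v_j$ decreases to a $1$-Lipschitz function $v$ with
\begin{equation}\label{eq:limit}
v_j(z)-2s_{j+1}\le\inf_{\bar B(z,2s_{j+1})}v_j\le v(z)\le v_j(z).
\end{equation}
For $j=j_0$ this gives the stated bounds on $v$. Applied to $v_{j+1}$, it shows that
\begin{equation}\label{eq:plateau}
v\text{ is constant on }B(y,s_{j+1}/4)\text{ for every }y\in Y_j.
\end{equation}

\step{2} We prove i). By the Arzel\`a--Ascoli theorem we may assume that $z\in U_t$. The set $U_t$ is the increasing union of the sets $\{v_j<t\}$, the first of which is $B(A,t)$. If $v_{j+1}(z)<t\le v_j(z)$, then $\kappa_y(z)<t$ for some $y\in Y_j$, and \eqref{eq:back} gives $z'\in\bar B(z,s_{j+1})$ with $v_j(z')<t$ and $B(z',s_{j+1})\subset U_t$. Iterating, we find points $z=z_0,z_1,\dots,z_n\in A$ and radii $0=\varrho_0<\varrho_1<\dots<\varrho_n=t$ with
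\[
\sfd(z_{l-1},z_l)\le\varrho_l,\qquad B(z_l,\varrho_l)\subset U_t.
\]
Here $\varrho_1,\dots,\varrho_{n-1}$ are among the numbers $s_j$, $j>j_0$. Join consecutive points by unit speed geodesics. The point of the $l$-th geodesic at distance $a$ from $z_{l-1}$ has depth at least $\max\{a,\varrho_{l-1}-a\}$. It is reached no later than at time $a+2\varrho_{l-1}=3a+2(\varrho_{l-1}-a)$. So the curve is a $5$-carrot, and its duration is at most $t+2s_{j_0+1}$. Given $j\ge j_0$, take the first $l$ with $\varrho_l\ge s_j$ and stop at $a=\min\{s_j,\sfd(z_{l-1},z_l)\}$. The endpoint has depth at least $s_j$, and the duration is at most $s_j+2s_{j+1}$.

\step{3} We prove ii) and iii). Let $Z$ be the set of points that have no neighbourhood on which $v$ is constant, and put
\[
Z_j:=\{y\in Z:\ v<v(y)+(1-4\delta)s_j\text{ on }\bar B(y,s_j)\}.
\]
Since $\partial U_t\subset Z\cap\{v=t\}$ and $v$ is $1$-Lipschitz, ii) holds. By \eqref{eq:limit}, every point of $Z_j$ is deficient at step $j$. Let $Y_j'$ consist of those $y\in Y_j$ with $\dist(y,Z_j\cap F)<2s_j$. The balls $B(y,3s_j)$, $y\in Y'_j$, cover $B(Z_j\cap F,s_j)$. By doubling,
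\[
\mm(B(Z_j\cap F,s_j))\le C\sum_{y\in Y_j'}\mm(B(y,s_{j+1}/8))=C\,\mm(B(Y_j',s_{j+1}/8)).
\]
A point of $B(Y_j',s_{j+1}/8)$ lies in $B(F,3s_{j_0})$. By \eqref{eq:plateau}, its distance to $Z$ is between $s_{j+1}/8$ and $3s_j$. For a given point this happens for at most two values of $j$, and iii) follows.
\end{proof}

The perimeter of $U_t$ need not have a lower density bound at the scales where a point is not exposed. We compensate by adding mass there. For $U=U_t$ define
\[
\nu_U:=P(U,\cdot)+\sum_{j\ge j_0}\frac1{s_j}\,\mm|_{B(\partial_jU,s_j)}.
\]

\begin{lemma}\label{lma:nu}
Let $U=U_t$ with $t\ge s_{j_0}$, and let $0<r\le s_{j_0}$. For all $y\in\partial U$ and $F\subset\partial U$,
\begin{equation}\label{eq:lower}
h(y,r)\le C\nu_U(B(y,r)),\qquad \M_r(F)\le C\nu_U(B(F,r)).
\end{equation}
Moreover, for every $T>s_{j_0}$,
\begin{equation}\label{eq:mass}
\int_{s_{j_0}}^T\nu_{U_t}(\X)\,\d t\le C\,\mm(B(A,T+4s_{j_0})).
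\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the first index with $3\lambda s_j\le r$. If $y\in\partial_jU$, then $\nu_U(B(y,r))\ge h(y,s_j)$. Otherwise $B(y,3s_j)$ contains a ball of radius $s_j/2$ outside $U$ and, by Proposition \ref{prop:flat} i), one inside $U$. Then $h(y,s_j)\le CP(U,B(y,r))$ by \eqref{eq:iso}. Doubling gives the first inequality. Summing it over a maximal $2r$-separated subset of $F$ gives the second.

By the coarea formula,
\begin{equation}\label{eq:coarea}
\int_{t_1}^{t_2}P(U_t)\,\d t\le\mm(\{t_1<v<t_2\}).
\end{equation}
By Proposition \ref{prop:flat} ii) and \eqref{eq:average}, the integral of $\M_{s_j}(\partial_jU_t)$ over $[s_{j_0},T]$ is at most $2\mm(B(Z_j\cap\{v\le T\},s_j))$. Now \eqref{eq:mass} follows from Proposition \ref{prop:flat} iii).
\end{proof}

\section{Construction of domains with regular boundary}

\subsection{Stopping time argument}

Fix a nonempty bounded set $A$ and apply Proposition \ref{prop:flat} with $j_0=0$. Fix a level $t_0\ge s_0$ such that the corresponding sublevel set $\Omega_0$ satisfies $\nu_{\Omega_0}(\X)<\infty$. By \eqref{eq:mass}, almost every level will do.

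Let $\Lambda\ge1$ and the integer $L\ge1$ be large parameters. \emph{In this subsection $C$ does not depend on them.} Put
\[
r_k:=s_{2kL},\qquad\sigma_k:=s_{(2k-1)L},\qquad J_k:=\{(2k-1)L,\dots,2kL-1\},\qquad\partial^kU:=\bigcap_{j\in J_k}\partial_jU.
\]
Thus $100r_k\le\sigma_k\le r_{k-1}/100$, and $r_k/\delta\le s_j\le\sigma_k$ for $j\in J_k$.

We construct, one at a time, open sets called \emph{pieces}. The only piece of generation $0$ is $\Omega_0$. Suppose that the finitely many pieces of generation less than $k$ have been constructed, and let $\Omega_{k-1}$ be their union. Let $S_k$ be the set of points $y\in\partial\Omega_{k-1}$ that satisfy at least one of the following conditions, in which only these pieces are considered:
\begin{itemize}
\item[(a)] $y\in\partial^kU$ for some piece $U$;
\item[(b)] $y\in\partial U$ and $\nu_U(B(y,r_k/2))>\Lambda h(y,r_k)$ for some piece $U$;
\item[(c)] two different pieces meet $B(y,3\sigma_k)$.
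\end{itemize}
Let $O_k:=\{\dist(\cdot,\Omega_{k-1})\ge6r_k\}$. We go through the points $x$ of a maximal $r_k$-separated subset of $S_k$. For each of them let $v$ be given by Proposition \ref{prop:flat} for the set $\{x\}$ and $j_0=2kL$. We add the piece $V:=\{v<t\}$ of generation $k$ with \emph{center} $x$, where the level $t$ is chosen by Lemma \ref{lma:level} below from the interval
\[
I_x:=\begin{cases}[2r_k,3r_k],&\text{if }\dist(x,O_k)\le20r_k,\\ [10r_k,11r_k],&\text{otherwise.}\end{cases}
\]
The larger pieces serve to fill thin parts of the complement. We write $h(V):=h(x,r_k)$. Whatever the levels are,
\begin{equation}\label{eq:size}
B(x,2r_k)\subset V\subset B(x,(11+2\delta)r_k),\qquad B(S_k,r_k)\subset\bigcup\{V:V\text{ has generation }k\}.
\end{equation}
A center lies in no piece of an earlier generation. Hence the balls $B(x,r_k/2)$, where $k\ge1$ and $x$ is a center of generation $k$, are pairwise disjoint. Finally we set
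\[
\Omega:=\bigcup_{k\ge0}\Omega_k.
\]
Summing the radii in \eqref{eq:size} gives
\begin{equation}\label{eq:drift}
\Omega\subset B(\Omega_{k-1},12r_k)\quad\text{for }k\ge1,\qquad B(A,t_0)\subset\Omega\subset B(A,t_0+s_0).
\end{equation}

\begin{lemma}\label{lma:old}
Let $k\ge1$ and $z\in\X$, and suppose that $G:=(\partial\Omega_{k-1}\setminus S_k)\cap B(z,40r_k)$ is nonempty. Then there is exactly one piece $U$ of generation less than $k$ whose closure meets $G$. It satisfies $G\subset\partial U$ and
\[
\nu_U(B(G,r_k/4))\le C\Lambda h(z,r_k).
\]
\end{lemma}

\begin{proof}
For $y\in G$ we have $G\subset B(y,3\sigma_k)$, and (c) fails at $y$. This gives the uniqueness of $U$ and $G\subset\partial U$. The set $B(G,r_k/4)$ is covered by at most $C$ balls $B(y,r_k/2)$ with $y\in G$, and (b) fails at their centers.
\end{proof}

We now choose the level of the piece $V=\{v<t\}$ of generation $k$ with center $x$. Let $\Omega'$ be the union of all pieces constructed before $V$, and put
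\[
\Gamma:=(\partial\Omega'\setminus S_k)\cap B(x,12r_k),
\]
\[
F_V:=\big(\Gamma\cap\{|v-t|\le3\sigma_{k+1}\}\big)\cup\big(B(\Gamma,3\sigma_{k+1})\cap\{v=t\}\big).
\]
The set $\Gamma$ does not depend on $t$. The set $F_V$ records where $\partial V$ comes close to the earlier boundary.

\begin{lemma}\label{lma:level}
If $L$ is large, depending on $\delta$ and the data, then the levels $t\in I_x$ can be chosen successively so that
\begin{itemize}
\item[i)] $\nu_V(\X)\le Ch(V)$;
\item[ii)] $\sum_{i>k}\M_{r_i}(\partial^iV)\le CL^{-1}h(V)$;
\item[iii)] $\M_{r_{k+1}}(F_V)\le C\Lambda\delta^Lh(V)$;
\item[iv)] for every earlier piece $V'$ of generation $k$, either $\dist(V,V')>25r_{k+1}$ or $V\cap V'$ contains a ball of radius $r_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The interval $I_x$ has length $r_k$. We show that each condition fails on at most one fifth of it. For i) this follows from \eqref{eq:mass} and Chebyshev's inequality, with a constant that does not depend on earlier choices.

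For ii) let $F:=\{v\le11r_k\}$. By Proposition \ref{prop:flat} ii) and \eqref{eq:average},
\[
\int_{I_x}\M_{r_i}(\partial^iV)\,\d t\le2\min_{j\in J_i}\mm(B(Z_j\cap F,r_i))\le\frac2L\sum_{j\in J_i}\mm(B(Z_j\cap F,s_j)).
\]
By Proposition \ref{prop:flat} iii), the sum over $i>k$ is at most $CL^{-1}r_kh(V)$.

For iii) note that $\Gamma$ is covered by the set $G$ of Lemma \ref{lma:old}, with $z=x$, and by the boundaries of at most $C$ earlier pieces of generation $k$ centered in $B(x,24r_k)$. These pieces satisfy i). Hence \eqref{eq:lower} gives $\M_r(\Gamma)\le C\Lambda h(V)$ for all $r\le r_k/4$. By \eqref{eq:average},
\[
\int_{I_x}\M_{r_{k+1}}(F_V)\,\d t\le8\sigma_{k+1}\big(\M_{r_{k+1}}(\Gamma)+\M_{4\sigma_{k+1}}(\Gamma)\big)\le C\Lambda\delta^Lr_kh(V).
\]

In iv) only the at most $C$ pieces $V'$ centered in $B(x,25r_k)$ matter. Let $\tau:=\inf_{V'}v$. If $t<\tau-25r_{k+1}$, the first alternative holds. If $t>\tau+3r_{k+1}$, there is $z\in V'$ with $B(z,3r_{k+1})\subset V$. By Proposition \ref{prop:flat} i), this ball contains a ball of radius $r_{k+1}$ that lies in $V'$. So iv) fails on a set of length at most $Cr_{k+1}=C\delta^{2L}r_k$.
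\end{proof}

The construction is now complete. We organize the pieces into a tree. Let $y\in S_k$ be the center of a piece of generation $k$. If (a) or (b) holds at $y$, we choose a corresponding piece $U$ as its \emph{parent}, and we call the piece a child of type (a) or (b). Otherwise it has type (c), and its parent is the last constructed piece of generation less than $k$ that meets $B(y,3\sigma_k)$.

For a child of type (c) we have $k\ge2$, and the parent has generation $k-1$. Indeed, otherwise $y$ would be a point of $\partial\Omega_{k-2}$ satisfying (c) at stage $k-1$. This would give $y\in S_{k-1}\subset\Omega_{k-1}$, which is false. For all three types, if the parent has generation $i\ge1$, then the two centers are at distance less than $12r_i$.

\begin{lemma}[Packing]\label{lma:packing}
Let $\Lambda$ be large and then $L$ be large, depending on $\delta$ and the data. Then every piece $V\neq\Omega_0$ satisfies
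\begin{equation}\label{eq:half}
\sum_{V'\text{ child of }V}h(V')\le\frac12h(V).
\end{equation}
Moreover, $P(\Omega,\cdot)\le\sum_UP(U,\cdot)$, where $U$ runs over all pieces, and
\begin{equation}\label{eq:total}
P(\Omega)\le P(\Omega_0)+\frac C\Lambda\nu_{\Omega_0}(\X)+C\sum_{j\ge L}\M_{s_j}(\partial_j\Omega_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ have generation $k\ge1$. By \eqref{eq:sep} and Lemma \ref{lma:level} ii), the children of type (a) contribute at most $CL^{-1}h(V)$. The children of type (b) contribute at most $\nu_V(\X)/\Lambda\le C\Lambda^{-1}h(V)$, because the balls appearing in (b) are pairwise disjoint.

Let $y$ be the center of a child of type (c). We claim that $y\in F_V$. With the notation used to define $F_V$, the ball $B(y,3\sigma_{k+1})$ meets $V$ and $\Omega'$, and it meets no later piece of generation $k$. As $y\in\partial\Omega_k$, we get $y\in\partial V\cup\partial\Omega'$ and $t\le v(y)\le t+3\sigma_{k+1}$. The ball is connected, so it meets $\partial\Omega'$. By \eqref{eq:size} it lies in $B(x,12r_k)\setminus S_k$, so all its points on $\partial\Omega'$ belong to $\Gamma$. Thus $y$ lies in the first part of $F_V$ if $y\in\partial\Omega'$, and in the second if $y\in\partial V$. By \eqref{eq:sep} and Lemma \ref{lma:level} iii), these children contribute at most $C\Lambda\delta^Lh(V)$. We obtain \eqref{eq:half} as soon as
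\[
C\big(L^{-1}+\Lambda^{-1}+\Lambda\delta^L\big)\le\tfrac12.
\]

The children of $\Omega_0$ have type (a) or (b), and $\M_{r_k}(\partial^k\Omega_0)\le\delta^{-1}\M_{s_j}(\partial_j\Omega_0)$ for $j=2kL-1$. Together with \eqref{eq:half} this gives
\[
\sum_{V\ne\Omega_0}h(V)\le2\sum_{V\text{ child of }\Omega_0}h(V)\le\frac2\Lambda\nu_{\Omega_0}(\X)+C\sum_{j\ge L}\M_{s_j}(\partial_j\Omega_0)<\infty.
\]
Since $P(V)\le Ch(V)$, the measure $\sum_UP(U,\cdot)$ is finite. It dominates $P(\Omega,\cdot)$ on open sets by subadditivity and lower semicontinuity, and hence on Borel sets. This also proves \eqref{eq:total}.
\end{proof}

\subsection{Main propositions}

From now on $\Lambda$ and $L$ are as in Lemma \ref{lma:packing}, and $C$ may depend on them. Depth refers to $\Omega$. The first lemma supplies interior and exterior balls that almost touch a given point.

\begin{lemma}\label{lma:balls}
The following hold.
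\begin{itemize}
\item[i)] Let $z\in\Omega$ and $k\ge1$. There is a $41$-carrot in $\Omega$ of duration at most $12r_k$ from $z$ to a point $z^*\in\overline{\Omega_{k-1}}$. It remains a $41$-carrot when it is continued by any $5$-carrot in $\Omega$.
\item[ii)] Let $z\in\overline\Omega$ and $j\ge0$. There is a $41$-carrot in $\Omega$ of duration at most $(1+14\delta)s_j$ from $z$ to a point of depth at least $s_j$.
\item[iii)] Let $y\in\partial\Omega_{k-1}\setminus S_k$. There are $j\in J_k$ and $w\in\bar B(y,s_j)$ with $B(w,(1-16\delta)s_j)\cap\Omega=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $z\in\Omega_{k-1}$, take the curve of duration zero. Otherwise $z$ lies in a piece of generation at least $k$, and we follow the $5$-carrot of Proposition \ref{prop:flat} i) to its center. The center lies in the closure of a piece of smaller generation, and we repeat this until the generation is less than $k$. When we arrive at a center of generation $i$, the elapsed time is at most $12r_i$. After a further time $a$ along a $5$-carrot, the depth is at least $\max\{2r_i-a,a/5\}$. The elapsed time is then at most $12r_i+a=6(2r_i-a)+7a$, which is at most $41$ times the depth.

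ii) We may assume that $z\in\Omega$. Use i) with the first $k$ such that $2kL>j$, so that $r_k\le\delta s_j$. Then continue by Proposition \ref{prop:flat} i) in a piece of generation less than $k$ whose closure contains $z^*$.

iii) Only one piece $U$ of generation less than $k$ meets $B(y,3\sigma_k)$, and $y\in\partial U$. Since (a) fails, $y$ is $j$-exposed for $U$ for some $j\in J_k$. The corresponding ball lies in $B(y,2\sigma_k)$, so it misses $\Omega_{k-1}$. By \eqref{eq:drift} it misses $\Omega$ once its radius is reduced by $12\delta s_j\ge12r_k$.
\end{proof}

\begin{proposition}\label{prop:regular}
The set $\Omega$ has regular boundary. If $\diam\Omega\le4s_0$, the constant depends only on $\delta$, $\Lambda$, $L$ and the data.
\end{proposition}

\begin{proof}
Let $z\in\partial\Omega$ and $k\ge1$.

\step{1} We show that $B(z,3\sigma_k)\setminus\Omega$ contains a ball of radius $r_k$. By the choice of the intervals $I_x$, the set $O_k$ has distance at least $2r_k$ from $\Omega_k$. By \eqref{eq:drift} it has distance at least $r_k$ from $\Omega$. In particular $z\notin O_k$, so there is $y\in\partial\Omega_{k-1}$ with $\sfd(y,z)<6r_k$. If $y\notin S_k$, we use Lemma \ref{lma:balls} iii). If $y\in S_k$, there is a center $x$ of generation $k$ with $\sfd(x,z)<7r_k$. Its piece does not contain $z$, so $I_x=[2r_k,3r_k]$. Hence there is $w\in O_k$ with $\sfd(w,z)<27r_k$, and $B(w,r_k)$ is the required ball.

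\step{2} We show that $P(\Omega,B)\le Ch(z,r_k)$ for $B:=B(z,r_k)$. Let $G$ and $U$ be as in Lemma \ref{lma:old}; if $G$ is empty, the terms involving $U$ are absent. By \eqref{eq:size},
\begin{equation}\label{eq:inG}
\big(\overline{\Omega_{k-1}}\setminus\Omega_k\big)\cap B(z,40r_k)\subset G.
\end{equation}
We evaluate the inequality between measures in Lemma \ref{lma:packing} on $B\cap\partial\Omega$. Using \eqref{eq:inG} and Lemma \ref{lma:level} i), we get
\[
P(\Omega,B)\le\nu_U(G)+C\sum_Vh(V),
\]
where $V$ runs over the pieces of generation at least $k$ whose closures meet $B$. The first term is bounded by Lemma \ref{lma:old}.

For $V$ in the sum, let $V^*$ be its oldest ancestor of generation at least $k$, possibly $V$ itself. The center of $V^*$ is within $13r_k+12\sum_{i\ge k}r_i<26r_k$ of $z$. By \eqref{eq:half}, it suffices to bound the sum of $h(V^*)$ over the distinct pieces $V^*$. At most $C$ of them have generation $k$, and these contribute at most $Ch(z,r_k)$.

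Suppose that $V^*$ has generation $i>k$ and center $x$. Its parent has generation less than $k$, so $V^*$ has type (a) or (b), and $x$ lies on the boundary of the parent. By \eqref{eq:inG} we have $x\in G\subset\partial U$. Hence $h(V^*)\le C\nu_U(B(x,r_i/2))$ by \eqref{eq:lower}. These balls are pairwise disjoint and lie in $B(G,r_k/4)$, so Lemma \ref{lma:old} bounds their contribution too.

\step{3} Interior balls at all scales $s_j$ are given by Lemma \ref{lma:balls} ii). Consecutive scales have a fixed ratio, so we have both balls and the upper bound for all $r\le r_1$. The lower bound follows from \eqref{eq:iso} on $B(z,r/\lambda)$. For $r_1<r\le\diam\Omega$ we use the estimates at scale $r_1$, together with doubling and a covering of $\partial\Omega\cap B(z,r)$ by balls of radius $r_1$ centered on $\partial\Omega$. This costs a factor that depends only on $\diam\Omega/r_1$ and on the doubling constant at radii comparable to $\diam\Omega$.
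\end{proof}

The next proposition is the only place where tripods enter.

\begin{proposition}\label{prop:uniform}
Suppose that $\X$ has no $\varepsilon$-tripod of size at most one and that $\delta=\varepsilon/100$. Then $\Omega$ has finitely many components, their closures are disjoint, and each of them is a chord-arc domain. If $A$ is a point and $\diam\Omega\le 4s_0$, $t_0\le2s_0$, then $\Omega$ is a chord-arc domain with constants depending only on $\varepsilon$, $\Lambda$, $L$ and the data.
\end{proposition}

\begin{proof}
To verify uniformity for $z,z'\in\Omega$, it suffices to find $41$-carrots starting from $z$ and $z'$, and a \emph{bridge} joining their endpoints, such that the total duration is at most $C\sfd(z,z')$ and the bridge has depth at least $\sfd(z,z')/C$.

\step{1} Suppose that $r_{k+2}<\sfd(z,z')\le r_{k+1}$ for some $k\ge1$. Lemma \ref{lma:balls} i) leads from $z$ and $z'$ to points $z^*,z'^*\in\overline{\Omega_k}$ in time at most $12r_{k+1}$. Thus $\sfd(z^*,z'^*)\le25r_{k+1}$.

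Assume first that $z^*\in\overline V$ and $z'^*\in\overline{V'}$ for pieces $V,V'$ of generation $k$, possibly equal. Continue the carrots to the centers of $V$ and $V'$. By Lemma \ref{lma:level} iv), $V\cap V'$ contains a ball $B(w,r_{k+1})$. The two $5$-carrots from $w$ to the centers form a bridge. Its depth is at least $\min_{a\ge0}\max\{r_{k+1}-a,a/5\}=r_{k+1}/6$. The total duration is at most $50r_k$, as required.

Otherwise we may assume that $z^*$ lies in the closure of no piece of generation $k$. Then $z^*\in\overline{\Omega_{k-1}}$, and $\dist(z^*,S_k)\ge r_k$ by \eqref{eq:size}. If $B(z^*,r_k)$ misses $\partial\Omega_{k-1}$, then it lies in $\Omega$, and a geodesic from $z$ to $z'$ will do.

In the remaining case there is $y\in\partial\Omega_{k-1}\setminus S_k$ within distance $2r_k$ of both $z$ and $z'$. Let $j\in J_k$ and $w_3:=w$ be given by Lemma \ref{lma:balls} iii). We now use the carrots of Lemma \ref{lma:balls} ii), which lead from $z$ and $z'$ to points $w_1$ and $w_2$ of depth at least $s_j$. With $r:=(1+16\delta)s_j\le1$ we have $\sfd(y,w_i)\le r$ for $i=1,2,3$. In a geodesic space the distance between the centers of two disjoint balls is at least the sum of the radii. Hence
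\[
\sfd(w_i,w_3)\ge(2-16\delta)s_j\ge(2-\varepsilon)r\qquad\text{for }i=1,2.
\]
The four points do not form an $\varepsilon$-tripod, so $\sfd(w_1,w_2)<(2-16\delta)s_j$. A geodesic from $w_1$ to $w_2$ is therefore a bridge of depth at least $8\delta s_j\ge r_k$. The total duration is at most $5\sigma_k$, as required.

\step{2} By Step 1, distinct components of $\Omega$ have distance at least $r_2$. Since $\Omega$ is bounded, there are finitely many of them. Each has regular boundary by Proposition \ref{prop:regular}.

Let $z,z'$ lie in one component, with $\sfd(z,z')>r_2$. Lemma \ref{lma:balls} ii) leads from them to the compact set of points of that component with depth at least $s_0$. Cover this set by finitely many balls of radius $s_0/2$ centered in it, and join the centers by fixed rectifiable curves in the component. This provides bridges with length bounded above and depth bounded below.

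If $A=\{x\}$ and $t_0\le2s_0$, then Lemma \ref{lma:balls} i) and Proposition \ref{prop:flat} i) give $41$-carrots of duration at most $3s_0$ from all points of $\Omega$ to $x$. Then no bridge is needed in this step, and the constants are as claimed.
\end{proof}

\begin{proposition}\label{prop:BV}
Extension by zero is bounded from $BV(\Omega)$ to $BV(\X)$.
\end{proposition}

\begin{proof}
We use a standard chaining argument, as in the trace theorems of \cite{Maly}. Here $C$ may depend on $\Omega$. By lower semicontinuity it suffices to bound the $BV$-norm of the zero extension of a locally Lipschitz function $u$ by $C\int_\Omega|u|+\lip u\,\d\mm$. Let $\rho$ denote the depth, and let $\Omega^s:=\{z\in\Omega:\rho(z)<s\}$ for $0<s<s_0$. Since the boundary is regular, a covering argument as in \eqref{eq:lower} gives
\begin{equation}\label{eq:shell}
\mm(\Omega^s)\le Cs,\qquad\mm(\Omega^s\cap B(y,2\tau))\le Cs\,h(y,\tau)\quad\text{for }y\in\Omega,\ s\le\tau\le s_0.
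\end{equation}

Let $z\in\Omega$. By Lemma \ref{lma:balls} ii) there is a $41$-carrot $\gamma\colon[0,s_0]\to\Omega$ starting at $z$, which may wait at its endpoint. Put $c:=1/(200\lambda)$, $\tau_i:=(1-c)^is_0$ and $B_i:=B(\gamma(\tau_i),2c\tau_i)$. The set $B_i\cap B_{i+1}$ contains a ball of radius $c\tau_i$. Points $y\in\lambda B_i$ satisfy $\sfd(y,z)<2\tau_i$ and $\tau_i\le100\rho(y)$. Telescoping with the Poincar\'e inequality gives
\[
|u(z)|\le C\int_\Omega|u|\,\d\mm+C\sum_{i\ge0}\int_{B(z,2\tau_i)\cap\{100\rho\ge\tau_i\}}\frac{\lip u(y)}{h(y,\tau_i)}\,\d\mm(y).
\]
Integrate over $z\in\Omega^s$. The coefficient of $\lip u(y)$ becomes
\[
\sum_{i:\ \tau_i\le100\rho(y)}\frac{\mm(\Omega^s\cap B(y,2\tau_i))}{h(y,\tau_i)}.
\]
The terms with $\tau_i\le s$ are at most $C\tau_i$, and they sum to at most $Cs$. A nonzero term with $\tau_i>s$ has $\rho(y)\le3\tau_i$. So there are at most $C$ such terms, and each is at most $Cs$ by \eqref{eq:shell}. Thus
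\[
\int_{\Omega^s}|u|\,\d\mm\le Cs\int_\Omega|u|+\lip u\,\d\mm.
\]
The functions $\min\{1,(2\rho/s-1)^+\}\,u$ are Lipschitz on $\X$, and they converge in $L^1$ to the zero extension as $s\to0$. By the last estimate, the integrals of their slopes satisfy the required bound.
\end{proof}

\subsection{Proofs of the approximation theorems}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:BV}]
Take $\delta=\varepsilon/100$ for Theorem \ref{thm:main} and $\delta=1/100$ for Theorem \ref{thm:BV}. By the three propositions above, it only remains to choose the parameters of the construction. If $A$ is connected, then so is $\Omega$. Indeed, $B(A,t_0)$ is connected, and every point of $\Omega$ is joined to $\overline A$ by a carrot.

For (1) take $A=\{x\}$, $s_0=r$ and $t_0\in[r,3r/2]$, with $\Lambda$ and $L$ depending only on $\varepsilon$ and the data. By \eqref{eq:drift}, $\Omega\subset B(x,t_0+2\delta r+12r_1)\subset B(x,2r)$. For (2) take $s_0\le\varrho/3$ and $t_0\in[s_0,2s_0]$.

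For (3) we may assume that $\mm(E)>0$. We first pass from perimeter to Minkowski content, as in \cite{ADG}. Let $0<\eta<\min\{1/4,\mm(E)\}$. Choose a Lipschitz function $f\colon\X\to[0,1]$ with bounded support such that $\|f-\chi_E\|_{L^1}<\eta^2$ and $\int\lip f\,\d\mm<P(E)+\eta$. By the reverse Fatou lemma there is $0<\varrho<\eta$ with
\[
\int_0^1\frac{\mm\big(B(\{f>\tau\},\varrho)\setminus\{f>\tau\}\big)}{\varrho}\,\d\tau=\int\frac{\sup_{B(x,\varrho)}f-f(x)}{\varrho}\,\d\mm(x)<P(E)+\eta.
\]
Hence, for some $\tau\in(\eta,1-\eta)$, the set $A:=\{f>\tau\}$ satisfies
\[
\mm(A\Delta E)<\eta,\qquad\mm(B(A,\varrho)\setminus A)\le\varrho\,\frac{P(E)+\eta}{1-2\eta}.
\]
Take $s_0:=\eta\varrho$. The function $v$ of Proposition \ref{prop:flat} satisfies $\{s_0<v<\varrho-s_0\}\subset B(A,\varrho)\setminus A$. By \eqref{eq:coarea} and \eqref{eq:mass} we can choose $t_0\in(s_0,\varrho-s_0)$ with
\[
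P(\Omega_0)\le\frac{P(E)+\eta}{(1-2\eta)^2}\qquad\text{and}\qquad\nu_{\Omega_0}(\X)<\infty.
\]
The last term of \eqref{eq:total} is the tail of a convergent series. Taking $\Lambda$ large and then $L$ large, we get $P(\Omega)\le P(\Omega_0)+\eta$. Also $A\subset\Omega\subset B(A,\varrho)$ by \eqref{eq:drift}. As $\eta\to0$ we obtain $\mm(\Omega\Delta E)\to0$ and $\limsup P(\Omega)\le P(E)$. Lower semicontinuity concludes the proof.
\end{proof}

\section{Examples}

\subsection{Spaces without tripods}

Let $\gamma_i$ be unit speed geodesics from $y$ to $w_i$ in an $\varepsilon$-tripod of size $r$. They have length at least $(1-\varepsilon)r$, and the triangle inequality gives
\begin{equation}\label{eq:legs}
\sfd(\gamma_i(a),\gamma_l(b))\ge a+b-\varepsilon r\qquad\text{for }i\ne l.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:RCD}]
An $\RCD(K,N)$ space, taken as usual with full support, is a PI-space whose data depend only on $K$ and $N$ \cite{Sturm,R12}. Suppose that there are $\RCD(K,N)$ spaces containing $\varepsilon_n$-tripods of sizes $r_n\le1$, where $\varepsilon_n\to0$. Divide the distances by $\sqrt{\varepsilon_n}\,r_n$, take the points $y$ as base points, and normalize the measures. By compactness and stability \cite{GMS}, a subsequence converges to an $\RCD(0,N)$ space. By \eqref{eq:legs}, the limit contains three rays $\gamma_1,\gamma_2,\gamma_3$ issuing from one point, any two of which form a line.

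By Gigli's splitting theorem \cite{Gigli}, the limit is a metric product $\R\times{\rm Y}$ in which $\gamma_1(a)=(a,y_0)$ and $\gamma_2(a)=(-a,y_0)$. Write $\gamma_3(1)=(b,y_1)$, so that $b^2+\sfd(y_0,y_1)^2=1$. The squared distances from this point to $\gamma_1(1)$ and $\gamma_2(1)$ are $2-2b$ and $2+2b$. They cannot both equal $4$. Hence Theorem \ref{thm:main} applies with $\varepsilon=\varepsilon(K,N)$.

A sub-Riemannian Carnot group with its Haar measure is a PI-space \cite{Jerison}. Suppose that it contains $\varepsilon$-tripods for every $\varepsilon$. Translations, dilations and compactness then give three geodesics issuing from the identity, any two of which form a length minimizer. Monti, Pigati and Vittone \cite[Theorem 1.1]{MPV} proved that at every interior point of a length minimizer some blow-up is a horizontal line. Blowing up all three geodesics along a suitable sequence, we may thus assume that $\gamma_1(a)=\exp(a\xi)$ and $\gamma_2(a)=\exp(-a\xi)$ for a horizontal vector $\xi$. These two rays are invariant under dilations. A second blow-up, chosen for the pair $\gamma_1,\gamma_3$, gives in addition $\gamma_3(a)=\exp(-a\xi)$. This contradicts $\sfd(\gamma_2(1),\gamma_3(1))=2$.
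\end{proof}

\subsection{A PI-space made of planar sheets}

We now construct the space of Theorem \ref{thm:counter}. We write $D(x,r)$ for open discs in $\R^2$, and $MD$ for the disc concentric with $D$ whose radius is $M$ times as large. In this subsection all constants are absolute.

Let $T$ be the closed von Koch snowflake, normalized so that $D(0,1/2)\subset T\subset\overline{D(0,1)}$. There is $c_0\in(0,1/2]$ such that
\begin{equation}\label{eq:koch}
\text{every segment of length }r\le1\text{ has a point at distance at least }c_0r\text{ from }\partial T.
\end{equation}
Indeed, within distance $r$ of the segment, $\partial T$ is covered by a bounded number of von Koch arcs of diameter comparable to $r$. If \eqref{eq:koch} failed, then rescaling and passing to a limit would cover a segment by finitely many von Koch arcs. By Baire's theorem one of them would contain a segment, which is false.

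Fix a sequence $(a_k,\theta_k)_{k\ge1}$ in $\{1/(4n):n\ge1\}\times\mathbb Q$ that takes every value infinitely often. Put
\[
\ell_1:=1,\qquad b_k:=a_k\ell_k,\qquad\ell_{k+1}:=\frac{c_0b_k}{10k}.
\]
For $a=1/(4n)$ let
\[
W(a):=\bigcup_{i,l\in\mathbb Z}\big((4ai,l)+aT\big).
\]
This set consists of horizontal \emph{rows} of small snowflakes, which we call \emph{dots}. We group the dots of each row into \emph{blocks} of $n$ consecutive dots. The \emph{candidate blocks of level $k$} are the blocks of $W(a_k)$, dilated by $\ell_k$ and rotated by the angle $\theta_k$. Inductively, let $W_k$ be the union of the candidate blocks of level $k$ whose distance from $\bigcup_{j<k}\partial W_j$ is at least $\ell_k$. The sets $W_k$ are closed, and they have the following properties.
\begin{itemize}
\item[(W1)] A disc of radius $r$ meets $\partial W_j$ for at most one $j$ with $\ell_j>2r$.
\item[(W2)] For $k\ge2$, every segment of length $r\le b_{k-1}/2$ has a point at distance at least $c_0r$ from $\bigcup_{j<k}\partial W_j$.
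\item[(W3)] Every disc of radius $C_0\ell_k$ contains a block of $W_k$, where $C_0:=7/c_0$.
\end{itemize}
Property (W1) is immediate. The boundaries of distinct dots of levels less than $k$ are at distance at least $2b_{k-1}$. So only one of them is relevant in (W2), and \eqref{eq:koch} applies to it. For (W3), apply (W2) to a segment of length $5\ell_k/c_0$ starting at the center of the disc. Some candidate block lies in the disc of radius $3\ell_k$ about the resulting point, and this block belongs to $W_k$.

\begin{lemma}\label{lma:friedrichs}
Let $\varphi$ be locally Lipschitz on $\R^2$ and vanish on $W_j$. If a disc $D$ of radius $r$ meets $W_j$, then
\[
\int_D|\varphi|\,\d x\le C\min\{r,\ell_j\}\int_{CD}|\nabla\varphi|\,\d x.
\]
\end{lemma}

\begin{proof}
Suppose that $\varphi$ vanishes on a compact subset of a disc $D'$ of radius $\varrho$, and that the projection of this set to some line has length at least $\varrho/C$. The chords of $2D'$ that meet the set and are perpendicular to the line fill an area of at least $\varrho^2/C$. The integral of $|\varphi|$ over their union is at most $4\varrho\int_{2D'}|\nabla\varphi|$. The Euclidean Poincar\'e inequality then gives $\int_{2D'}|\varphi|\le C\varrho\int_{2D'}|\nabla\varphi|$.

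If $r\le\ell_j$, this applies with $D'=3D$. Indeed, for $r\le10b_j$, a dot meeting $D$ contains a path in $3D$ whose endpoints are at distance $r/20$. For $10b_j<r\le\ell_j$, the disc $3D$ contains at least $r/(5b_j)$ dots of one block, and they project to disjoint intervals of length at least $b_j$. If $r>\ell_j$, we cover $D$ with bounded overlap by discs $D'$ of radius $C_0\ell_j$ and use (W3).
\end{proof}

Let $\Sigma:=\{0,1\}^{\mathbb N}$, with the uniform product probability measure $\PP$. Let $\tau_j\colon\Sigma\to\Sigma$ change the $j$-th digit. On $\R^2\times\Sigma$ we define
\[
\sfd((x,\omega),(x',\omega')):=\inf\big\{{\rm length}(\gamma):\ \gamma\text{ joins }x\text{ to }x'\text{ and meets }W_j\text{ whenever }\omega_j\ne\omega'_j\big\}.
\]
This is a pseudodistance, and it is finite by (W3). Let $\X$ be the associated metric space, and let $\mm$ be the image of $\mathcal L^2\otimes\PP$ in $\X$. Thus the sheets $\omega$ and $\tau_j\omega$ are glued along $W_j$. We identify sets and functions on $\X$ with their pull-backs. In particular, every function $g$ on $\X$ satisfies
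\begin{equation}\label{eq:glue}
g(x,\omega)=g(x,\tau_j\omega)\qquad\text{for }x\in W_j.
\end{equation}

\begin{proposition}\label{prop:PI}
The space $(\X,\sfd,\mm)$ is a PI-space, with $C_R$ independent of $R$. Moreover, if $g$ is Lipschitz and $g_k$ denotes its average over the digits $j>k$, then
\begin{equation}\label{eq:vertical}
\iint|g-g_k|\,\d x\,\d\PP\le C\ell_{k+1}\int\lip g\,\d\mm.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sfd((x,\omega),(x',\omega'))\ge|x-x'|$, with equality if $\omega=\omega'$. If the first $k$ digits agree, then by (W3) the distance is at most $|x-x'|+C\ell_{k+1}$. Hence the quotient map is continuous and $\X$ is proper. A curve in the definition of $\sfd$ lifts to a curve of the same length in $\X$: change each required digit when the curve first meets $W_j$. So $\X$ is a length space, and therefore geodesic.

For a disc $D=D(x,r)$ and $\omega\in\Sigma$, put
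\[
\Sigma_D:=\{\omega':\ \omega'_j=\omega_j\text{ whenever }W_j\cap D=\emptyset\}.
\]
Let $I$ be the set of $j$ such that $\partial W_j$ meets $D$. For $j\notin I$, the set $W_j$ either contains $D$ or misses it. By (W1),
\begin{equation}\label{eq:sumI}
\sum_{j\in I}\min\{r,\ell_j\}\le Cr.
\end{equation}
For $j\in I$, a detour from $x$ to $W_j$ costs at most $C\min\{r,\ell_j\}$. Hence
\begin{equation}\label{eq:box}
B((x,\omega),r)\subset D\times\Sigma_D\subset B((x,\omega),Cr).
\end{equation}
If $W_j$ meets $2D$ but not $D$, then $\partial W_j$ meets $2D$, and $C_0\ell_j>r$ by (W3). By (W1) there are at most $C$ such indices $j$. So $\PP(\Sigma_{2D})\le C\PP(\Sigma_D)$, and \eqref{eq:box} shows that $\mm$ is doubling.

Let $g$ be locally Lipschitz. On each sheet, $|\nabla_xg|\le\lip g$ almost everywhere. Let $\bar g(x)$ be the mean of $g(x,\cdot)$ over $\Sigma_D$. We average one digit at a time, and then use \eqref{eq:glue}, Lemma \ref{lma:friedrichs} and \eqref{eq:sumI}. This gives
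\[
\iint_{D\times\Sigma_D}|g-\bar g|\le\sum_{j\in I}\iint_{D\times\Sigma_D}|g-g\circ\tau_j|\le Cr\iint_{CD\times\Sigma_D}\lip g.
\]
The Poincar\'e inequality on $\X$ follows from this, the Euclidean one for $\bar g$, and \eqref{eq:box}. The same argument on the whole plane, applied to the digits $j>k$, gives \eqref{eq:vertical}.
\end{proof}

\subsection{Failure of extension from sets of finite perimeter}

At small scales a set of finite perimeter looks like the same half-plane on all nearby sheets. At suitable scales a row of dots runs just outside this half-plane. A function on the set can then take different values on two groups of sheets, while its extension has to reconcile these values across the narrow gap.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Bounded uniform domains in $\X$ are $W^{1,p}$-extension sets by \cite{BS}, so it suffices to prove the first claim. Suppose that $E$ is a bounded $W^{1,p}$-extension set with constant $C_E$, and that $\mm(E)>0$ and $P(E)<\infty$. Let $f:=\chi_E$ and $E_\omega:=\{x:f(x,\omega)=1\}$. Approximating $f$ by Lipschitz functions, we get from Fatou's lemma and \eqref{eq:vertical} that
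\begin{equation}\label{eq:slices}
\int P_{\R^2}(E_\omega)\,\d\PP(\omega)\le P(E),\qquad\iint|f-f_k|\,\d x\,\d\PP\le C\ell_{k+1}P(E).
\end{equation}
We use De Giorgi's theorem in the plane \cite[Theorem 3.59]{AFP}. It says that the perimeter measure of $E_\omega$ is the length measure on the reduced boundary $\partial^*E_\omega$. At each point of $\partial^*E_\omega$ this measure has density one, and the blow-ups of $E_\omega$ converge in $L^1_{\rm loc}$ to a tangent half-plane.

Fix $0<\alpha<1/20$, a number $a=1/(4n)\le\alpha/4$, and $M:=(\alpha^{-1}+10)/c_0$. Given an angle $\theta$, call a half-plane \emph{admissible} if, in coordinates rotated by $\theta$, it has the form
\[
\{y_2<-\beta y_1+{\rm const}\}\qquad\text{with }\alpha\le\beta\le2\alpha.
\]
Every half-plane is admissible for some $\theta\in\mathbb Q$. Since $E$ is bounded and $\mm(E)>0$, the set $\partial^*E_\omega$ has positive length for a set of $\omega$ of positive measure. So we can fix $\theta\in\mathbb Q$ and $c>0$ with the following property. For all $\omega$ in a set $\Sigma'$ of positive outer measure, the points of $\partial^*E_\omega$ with admissible tangent half-plane have length at least $c$. From now on $k\to\infty$ through the indices with $(a_k,\theta_k)=(a,\theta)$.

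\step{1} We find a square on which two neighbouring sheets are both flat. Let $\eta>0$, and tile the plane by squares $Q$ of side $r:=M\ell_k$. Say that $E_\omega$ is \emph{close} to a half-plane $H$ at $Q$ if $\mathcal L^2((E_\omega\Delta H)\cap3Q)\le\eta r^2$. We count three kinds of squares:
\begin{itemize}
\item $N_1(\omega)$ counts those at which $E_\omega$ is close to an admissible half-plane whose boundary meets $\overline Q$;
\item $N_2(\omega)$ counts those at which $E_\omega$ is close to no half-plane;
\item $N_3(\omega)$ counts those with $\int_{3Q}|f-f_k|(x,\omega)\,\d x>\eta r^2$.
\end{itemize}
Let $x\in\partial^*E_\omega$. For all small $r$, the set $E_\omega$ is close to its tangent half-plane at $x$ at every $Q$ with $x\in3Q$. Moreover, the square containing $x$ carries perimeter at most $5r$. Hence $\liminf_k rN_1(\omega)\ge c/5$ on $\Sigma'$, and by Fatou's lemma $\liminf_kr\int N_1\,\d\PP>0$.

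For a square counted in $N_2$, the set $E_\omega$ is close neither to a half-plane containing $3Q$ nor to one missing it. By the relative isoperimetric inequality, $3Q$ then carries perimeter at least $r/C(\eta)$. So $rN_2(\omega)$ is at most $C(\eta)$ times the perimeter of $E_\omega$ in the union of these squares $3Q$. Each point of $\partial^*E_\omega$ eventually lies outside this union. By \eqref{eq:slices} and dominated convergence, $r\int N_2\,\d\PP\to0$. Finally, \eqref{eq:slices} gives
\[
r\int N_3\,\d\PP\le \frac{C\ell_{k+1}P(E)}{\eta M\ell_k}\to0.
\]

The map $\tau_k$ preserves $\PP$. For large $k$ there is therefore an $\omega$ with
\[
N_1(\omega)>N_2(\tau_k\omega)+N_3(\omega)+N_3(\tau_k\omega).
\]
This yields a square $Q$, an admissible half-plane $H_0$ whose boundary meets $\overline Q$, and a half-plane $H_1$ such that
\begin{equation}\label{eq:twoflat}
\int_{3Q}|F_i-\chi_{H_i}|\,\d x\le2\eta r^2\quad\text{for }i=0,1,\qquad\text{where }F_0:=f_k(\cdot,\omega),\ F_1:=f_k(\cdot,\tau_k\omega).
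\end{equation}
We pass to a sequence along which $\eta\to0$ and $k\to\infty$, and we omit its index.

\step{2} We show that the two half-planes agree in the limit. For large $k$ we have $r\le b_{k-1}/2$. Apply (W2) to a segment of $\partial H_0$ of length $r$ with midpoint in $\overline Q$. We get a disc in $3Q$, centered on $\partial H_0$ and of radius $c_0r=(\alpha^{-1}+10)\ell_k$, that misses $\bigcup_{j<k}\partial W_j$. Within distance $\ell_k/\alpha$ of its center, $\partial H_0$ crosses the axis of a row of level $k$. We take the crossing point as the origin of coordinates $y$ that are rotated by $\theta$ and have $\ell_k$ as the unit of length.

In these coordinates $D(0,10)$ lies in $3Q$ and misses $\bigcup_{j<k}\partial W_j$. Hence all candidate blocks meeting $D:=D(0,3)$ belong to $W_k$. So, in $D$, the set $W_k$ is a horizontal translate of $W(a)$. Along a subsequence these translates converge to a translate $W$. By \eqref{eq:twoflat} we may also assume that $F_0\to\chi_H$ and $F_1\to\chi_{H'}$ in $L^1(D)$. Here
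\[
H=\{y_2<-\beta y_1\},\qquad\alpha\le\beta\le2\alpha,
\]
and $H'$ is a half-plane, which a priori may contain or miss $D$.

By \eqref{eq:glue} we have $F_0=F_1$ on $W_k$, so $\chi_H=\chi_{H'}$ almost everywhere on $W\cap D$. Some dot of $W$ is centered on the first axis within $2a$ of the origin. Its center has distance at most $4a\alpha<a/2$ from $\partial H$. Thus $\partial H$ passes through an open disc on which $H$ and $H'$ agree almost everywhere. We conclude that $H'=H$.

\step{3} We test the extension property. Let
\[
\Sigma_0:=\{\omega':\ \omega'_j=\omega_j\text{ for }j=k\text{ and for all }j<k\text{ with }W_j\cap D=\emptyset\},\qquad\Sigma_1:=\tau_k\Sigma_0.
\]
For the other indices $j<k$ we have $D\subset W_j$. By \eqref{eq:glue}, $F_i(y)$ is therefore the mean of $f(y,\cdot)$ over $\Sigma_i$ for $y\in D$.

Fix a Lipschitz function $\varphi\colon\R^2\to[0,1]$ such that
\[
{\rm spt}\,\varphi\subset[1,2]\times[-\tfrac12,-\tfrac\alpha2],\qquad\varphi=1\text{ on }R:=[\tfrac54,\tfrac74]\times[-\tfrac14,-\alpha],\qquad\lip\varphi\le10\text{ on }\{y_2<-\alpha\}.
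\]
The support of $\varphi$ lies in $D$ and misses $W_k$, since $a\le\alpha/4$. So it has positive distance from $W_j$ for every digit $j$ that is prescribed in $\Sigma_0$. It follows that $u(y,\omega'):=\varphi(y)\chi_{\Sigma_0}(\omega')$ is a well defined Lipschitz function on $\X$, with $\lip u\le\ell_k^{-1}(\lip\varphi)\chi_{\Sigma_0}$. Hence
\[
\int_E|u|^p+(\lip u)^p\,\d\mm\le\ell_k^{2-p}\,\PP(\Sigma_0)\,e_k,\qquad e_k:=\int_D\big(\varphi^p+(\lip\varphi)^p\big)F_0\,\d y.
\]
Since $H\cap{\rm spt}\,\varphi\subset\{y_2<-\alpha\}$, we have $\limsup_k e_k\le1+10^p$.

Let $\tilde u$ be an extension of $u$ as in Definition \ref{def:ext}, truncated to take values in $[0,1]$. Let $\psi_k(y)$ be the mean of $\tilde u(y,\cdot)$ over $\Sigma_0$ minus its mean over $\Sigma_1$. Apply Jensen's inequality to Lipschitz approximations of $\tilde u$. This shows that $\psi_k\in W^{1,p}(D)$ and
\[
\int_D|\nabla\psi_k|^p\,\d y\le2^pC_E\,e_k.
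\]
By \eqref{eq:glue}, $\psi_k=0$ almost everywhere on $W_k\cap D$. Almost everywhere over $R$ we have $\tilde u\ge f$ on $\Sigma_0$ and $\tilde u\le1-f$ on $\Sigma_1$. So $\psi_k\ge F_0+F_1-1$ on $R$. Since $|\psi_k|\le1$, a subsequence converges weakly in $W^{1,p}(D)$ to a function $\psi$ with
\[
\int_D|\nabla\psi|^p\,\d y\le2^p(1+10^p)C_E,\qquad\psi=0\text{ a.e.\ on }W\cap D,\qquad\psi\ge1\text{ a.e.\ on }R\cap H.
\]

The set of $y_1\in(5/4,7/4)$ for which $(y_1,0)$ is an interior point of $W$ has length at least $1/8-2a\ge1/10$. For these $y_1$, the point $(y_1,-4\alpha)$ is an interior point of $R\cap H$. For almost all of them, the absolutely continuous function $\psi(y_1,\cdot)$ thus changes by at least one on $[-4\alpha,0]$. H\"older's inequality gives
\[
\frac{(4\alpha)^{1-p}}{10}\le\int_D|\nabla\psi|^p\,\d y\le2^p(1+10^p)C_E.
\]
Since $p>1$ and $\alpha$ was arbitrarily small, this is a contradiction.
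\end{proof}

\end{document}
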